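\documentclass[pra,onecolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gr}{\mathcal{G}}

\begin{document}

\title{The condensate of a trapped classical field from a single trajectory,\\
without the ergodic hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that time averaging of one equilibrium solution of the
Gross-Pitaevskii equation identifies the condensate of a weakly interacting
trapped classical field. The proof holds on a finite-difference grid, in the
thermodynamic limit at fixed coupling, and assumes no ergodicity. It gives the
eigenvalues of the averaged density matrix, with an error bound, for all
exposure times. The exposure needed to find the condensate does not grow with
the number of atoms, while that needed to find the occupations of the thermal
modes grows at least linearly with it.
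\end{abstract}

\maketitle

Classical fields have become a standard description of Bose gases at
temperatures comparable to the critical one \cite{reviews}. In a trap the
condensate mode is not fixed by symmetry and has to be extracted from the field
itself. G\'oral, Gajda, and Rz\c a\.zewski \cite{GGR} proposed to average the
one-body density matrix of a single solution of the Gross-Pitaevskii (GP)
equation over an exposure time $\Delta t$, and to apply the Penrose-Onsager
criterion \cite{PO} to the result. Their evidence was numerical. Later work
falls into two groups. The first developed the method further, with controlled
cutoffs and accurate temperatures \cite{BD}, and related the condensate to a
peak of the temporal power spectrum \cite{Wright}. There the time average is
justified by the ergodic hypothesis, and $\Delta t$ is taken to be a trap period
or much longer \cite{BD,reviews}. The second group is rigorous. It treats
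condensation in equilibrium ensembles \cite{DSY,OAI}, or time correlations on
bounded or kinetic time scales \cite{LS,NZZ}. To our knowledge it has not been
shown that the recipe of \cite{GGR} returns the condensate of an interacting
field. Khinchin's way around ergodicity \cite{Khinchin} does not apply directly,
because an eigenvalue of the averaged matrix is not the time average of an
observable. Indeed, in every snapshot one mode holds all the atoms. Here we
prove that the recipe is correct at weak coupling, calculate its systematic
error, and show what it cannot deliver.

We place the field on a cubic grid of spacing $d$, with sites
$x\in\Lambda=\{-L,\dots,L\}^3$, and set it to zero outside. Energies are
measured in units of $J=\hbar^2/2md^2$ and times in units of $\hbar/J$. The
number of atoms at $x$ is $(k_BT/J)|\psi_x|^2$. The grand canonical energy
divided by $k_BT$ is then
\begin{equation}
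S=\langle\psi,(-\Delta+V-\mu)\psi\rangle+\frac\lambda2\sum_x|\psi_x|^4,
\qquad V_x=\kappa\frac{|x|^2}{L^2},
\qquad \lambda=\frac{8\pi a_s}{d}\,\frac{k_BT}{J}.
\end{equation}
Here $\Delta$ is the nearest-neighbor Laplacian and $a_s$ the scattering length.
The trap frequency is given by $\hbar\omega=2\sqrt\kappa\,J/L$, so
$L\to\infty$ is the usual thermodynamic limit of a trapped gas. For the
customary cutoff $J\sim k_BT$, the coupling $\lambda$ is of the order of $a_s$
over the thermal wavelength, and is small in a dilute gas. Up to a global phase
the GP equation reads
\begin{equation}\label{GP}
i\dot\psi=F,\qquad
F=\partial S/\partial\psi^*=(-\Delta+V-\mu+\lambda|\psi|^2)\psi .
\end{equation}
We draw $\psi(0)$ from the Gibbs measure $\propto e^{-S}$, whose expectation is
denoted by $\E$. By Liouville's theorem the flow preserves this measure. A bar
denotes the time average over $[0,\tau]$, where $\tau=J\Delta t/\hbar$. The two
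matrices to be compared are
\begin{equation}
\rho_\tau=\overline{|\psi(t)\rangle\langle\psi(t)|},\qquad
\gamma=\E\,|\psi\rangle\langle\psi| .
\end{equation}
Let $N_0(\tau)\ge N_1(\tau)\ge\dots$ be the eigenvalues of $\rho_\tau$,
continued by zeros. The limit $\rho_\infty$ exists almost surely by Birkhoff's
theorem, but it need not equal $\gamma$.

Our result is expressed through the Thomas-Fermi density
$n_x=(\mu-V_x)_+/\lambda$ and a thermal correlation function. Put
$\phi_x=\sqrt{n_x}$ and $\hat\phi=\phi/\|\phi\|$, with $\hat\phi=0$ if
$\mu\le0$. With $\epsilon_k=2\sum_{i=1}^3(1-\cos k_i)$, define
\begin{equation}\label{G}
w=\lim_{L\to\infty}\frac{\|\phi\|^2}{L^3}
=\frac{8\pi\mu_+^{5/2}}{15\lambda\kappa^{3/2}},\qquad
G(t)=\int_{[-1,1]^3}\!d^3u\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}\,
\frac{e^{-iEt}}{E},\qquad E=\epsilon_k+|\kappa u^2-\mu| .
\end{equation}
A condensate fraction of order one corresponds to $\mu\sim\lambda^{2/5}$. On
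$L^2([0,\tau],dt/\tau)$ let $K_\tau$ be the operator with kernel $G(t'-t)$ and
let $\Pi$ be the projection on constants. Let $e_0(\tau)\ge e_1(\tau)\ge\dots$
be the eigenvalues of $w\Pi+K_\tau$. For $\tau=\infty$ they are $w,0,0,\dots$.

\medskip
\noindent\textbf{Theorem.} \emph{Fix $\kappa,\nu>0$. There are $\lambda_0>0$
and $C$ with the following property. Let $0<\lambda\le\lambda_0$,
$-\nu\le\mu\le\nu\lambda^{2/5}$ and $L\ge L_0(\lambda,\mu)$, and put
$\delta=\lambda^{3/5}$. For each $R\ge1$, with probability at least $1-1/R$,
\begin{equation}\label{main}
\bigl|N_j(\tau)/L^3-e_j(\tau)\bigr|\le CR\delta
\qquad\text{for all $j\ge0$ and all $0<\tau\le\infty$.}
\end{equation}
On the same event, with $u_\tau$ a normalized dominant eigenvector of
$\rho_\tau$,
\begin{equation}\label{vec}
|N_0(\tau)-wL^3|+N_1(\tau)
+N_0(\tau)\bigl(1-|\langle u_\tau,\hat\phi\rangle|^2\bigr)
\le C(R\delta+1/\tau)L^3 .
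\end{equation}
The largest eigenvalue of $\gamma$ differs from $wL^3$ by at most
$C\delta L^3$.}
\medskip

Thus one trajectory gives the Penrose-Onsager condensate after an exposure that
is independent of $L$, whereas the trap period is $\pi L/\sqrt\kappa$. No longer
exposure spoils the result. The range of $\mu$ includes the transition. The
Gibbs measure is a mixture of microcanonical ones, so Markov's inequality also
gives a statement at fixed energy and atom number. Except for a set of such
surfaces of Gibbs weight at most $R^{-1/2}$, Eqs.~(\ref{main}) and (\ref{vec})
hold with microcanonical probability at least $1-R^{-1/2}$.

The proof has six steps. The first four describe a snapshot of the field, and
the last two follow it in time. Positive constants $c,C$ and the symbol
$O(\cdot)$ depend only on $\kappa$ and $\nu$, and $\asymp$ means equality up to
such constants. The symbols $o(\cdot)$ and $O_\lambda(\cdot)$ refer to
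$L\to\infty$ at fixed $\lambda,\mu$. We write
\begin{equation}
v=(V-\mu)_+,\qquad h=-\Delta+v,\qquad D_x=|\psi_x|^2-n_x .
\end{equation}
Then $S=\langle\psi,h\psi\rangle+\frac\lambda2\sum_xD_x^2$ up to a constant,
and $F=(h+\lambda D)\psi$. We divide the grid into the inner region
$I=\{V\le\mu+\lambda^{2/5}\}$, which has at most $C\delta L^3$ sites, and the
outer region $O=\Lambda\setminus I$. On $O$ we have $v>\lambda^{2/5}$ and
$v\ge V/(1+\nu)$. A subscript $Q$ denotes restriction to a set $Q$. The diagonal
of $h_Q^{-1}$ is always bounded by the Green function of $\mathbb Z^3$ at the
origin, which is finite.

(i) We begin with the density. Integration by parts gives
$\E\,\psi_x^*|\psi_x|^{2p-2}F_x=p\,\E|\psi_x|^{2p-2}$. Applying Young's
inequality to the hopping term, we obtain
\begin{equation}\label{mom}
\lambda\E|\psi_x|^{2p+2}+(V_x-\mu)\E|\psi_x|^{2p}
\le p\,\E|\psi_x|^{2p-2}+\frac1{2p}\bigl(\Delta\E|\psi|^{2p}\bigr)_x .
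\end{equation}
At a maximum of $\E|\psi_x|^{2p}$ the last term is not positive. H\"older's
inequality then gives
$(\E|\psi_x|^{2p})^{1/p}\le\mu_+/\lambda+\sqrt{p/\lambda}$ at all sites. In
particular, all surface terms below are $O_\lambda(L^2)$. For any fixed vector
$f$, integration by parts also gives
\begin{equation}\label{ibp}
\E\langle f,F\rangle\langle\psi,f\rangle=\|f\|^2,\qquad
\E|\langle f,F\rangle|^2
=\langle f,(-\Delta+V-\mu+2\lambda\E|\psi|^2)f\rangle\le C\|f\|^2 .
\end{equation}

Let $Q$ be a shell, that is, the set of sites where $V$ lies in an interval
independent of $L$. Condition on the field outside $Q$. The conditional law is a
Gaussian $\Gamma$ of covariance $h_Q^{-1}$, weighted by $e^{-W}$ with
$W=\frac\lambda2\sum_QD_x^2$. Let $\Gamma'$ be $\Gamma$ shifted to have mean
$\phi_Q$. By the Gibbs variational principle, the conditional mean of $W$ is at
most $-\ln\E_\Gamma e^{-W}\le\E_{\Gamma'}W+{\rm Ent}(\Gamma'|\Gamma)$. The first
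term is at most $C\lambda\sum_Q(n_x+1)$. The relative entropy is at most the sum
of the terms of $\langle\psi,h\psi\rangle$ that involve $Q$, evaluated at
$\psi_Q=\phi_Q$. Its mean is $O_\lambda(L^2)$, because $v\phi=0$ and
$|\phi_x-\phi_y|^2\le|n_x-n_y|\le C/(\lambda L)$ for neighbors. Hence
\begin{equation}\label{shell}
\E\sum_QD_x^2\le C\sum_Q(n_x+1)+o(L^3).
\end{equation}
This has two consequences:
\begin{equation}\label{two}
\E\sum_I\frac{D_x^2}{n_x+1}\le C\delta L^3,\qquad
\E\sum_O|\psi_x|^6\le CL^3 .
\end{equation}
For the first, divide $I$ into shells on which $n+1$ varies by at most a factor
of two. For the second, divide $O$ into dyadic shells $\{s<v\le2s\}$, each of at
most $Cs^{3/2}L^3$ sites. On such a shell $D=|\psi|^2$, so Eq.~(\ref{mom}) with
$p=3$ and Eq.~(\ref{shell}) give $\E\sum|\psi_x|^6\le Cs^{1/2}L^3$. These bounds
sum to at most $CL^3$.

(ii) Next we show that the amplitude $r_y=|\psi_y|$ is very rarely small inside
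the condensate. Fix a site $x$ with $n:=n_x\ge\lambda^{-1/10}$, and a small
number $\eta\le1/4$ to be chosen below. Let $\sigma_1<\sigma_2$ be the two lowest
Dirichlet eigenvalues of $-\Delta$ in a cube of side $3s$. Take the least integer
$s$ for which $\mu':=(1+\eta)\sigma_1\le\lambda n/2$. Then $s$ is large,
$s^{-2}\asymp\lambda n$, and $\sigma_2\ge3\sigma_1/2$. Tile the lattice by blocks
of side $s$. Consider a block within distance $Cs$ of the ball $|y|\le|x|$, and
let $Q$ be the union of this block and its 26 neighbors. For large $L$ we have
$\mu-V\ge\mu'$ on $Q$. We claim that, whatever the amplitudes outside $Q$,
\begin{equation}\label{good}
{\rm Prob}\bigl(r_y^2\ge cn\text{ throughout the block}\bigm|r_{\Lambda\setminus Q}\bigr)
\ge1-Cs^3e^{-cn}.
\end{equation}

Given all amplitudes, the phases $\theta_y=\arg\psi_y$ form an $XY$ model with
couplings $2r_yr_{y'}$. The derivative in $r_y$ of the logarithm of its partition
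function is
$2\sum_{y'\sim y}r_{y'}\langle\cos(\theta_y-\theta_{y'})\rangle$. By Ginibre's
inequalities \cite{Ginibre} this is a nondecreasing function of all amplitudes.
Compare with the field on $Q$ alone, with zero boundary values and with $\mu-V$
replaced by $\mu'$. Its amplitude law satisfies the FKG lattice condition, and
the conditional law in Eq.~(\ref{good}) has an increasing density with respect to
it. By the FKG inequality \cite{FKG} it suffices to prove Eq.~(\ref{good}) for
this comparison field.

Write that field as $\psi=z\varphi+\zeta$. Here $\varphi$ is the lowest mode, a
product of three sines, and $\zeta\perp\varphi$. We have $\varphi\le1$
everywhere, $\varphi\ge1/2$ on the central block, and
$\|\varphi\|^2\asymp s^3$. On $\varphi^\perp$ we have
$-\Delta-\mu'\ge-\Delta/6$, so this operator is the inverse covariance of a
centered Gaussian $\Gamma$ with bounded site variances. The density of $z$ is
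proportional to
\begin{equation}
P(z)=e^{\eta\sigma_1\|\varphi\|^2|z|^2}\,
\E_\Gamma\exp\Bigl(-\frac\lambda2\sum_Q|z\varphi_y+\zeta_y|^4\Bigr).
\end{equation}
The quartic sum is at least $\|\psi\|^4/|Q|\ge cs^3|z|^4$, and its
$\Gamma$-mean is at most $Cs^3(|z|^4+1)$. Put $|z|^2=\eta n\,\upsilon$ and
$\Omega=\eta^2\lambda n^2s^3\asymp\eta^2ns$. With Jensen's inequality for the
lower bound,
\begin{equation}
c\upsilon-C\upsilon^2-C(\eta n)^{-2}\le\Omega^{-1}\ln P(z)
\le C\upsilon-c\upsilon^2 ,
\end{equation}
where the constants do not depend on $\eta$. Since $d^2z\propto d\upsilon$, for
large $n$ the integral $\int P\,d\upsilon$ is at least $ce^{c\Omega}$. The upper
bound then shows that $c\eta n\le|z|^2\le C\eta n$, except with probability
$Ce^{-c\Omega}$.

At fixed $z$ the law of $\zeta$ is $\Gamma$ times a log-concave function. By the
Brascamp-Lieb inequality \cite{BL}, the centered absolute moments of any linear
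functional are at most their values under $\Gamma$. So $\zeta_y$ has uniformly
Gaussian tails about its mean $b_y(z)$. Integration by parts shows that
$(-\Delta-\mu')b$ is the projection on $\varphi^\perp$ of
$-\lambda\E[|\psi|^2\psi\,|\,z]$. The normalized Dirichlet modes are bounded by
$Cs^{-3/2}$ and have eigenvalues at least $c|k|^2/s^2$, $k\in\mathbb N^3$. Each
row of the inverse of $-\Delta-\mu'$ on $\varphi^\perp$ therefore has squared
$\ell^2$ norm at most $Cs\sum_k|k|^{-4}\le Cs$, and $\ell^1$ norm at most
$Cs^2$. For $B(z)=\max_y|b_y(z)|$ this gives
\begin{equation}
B\le C(|z|+B+1)^3/n .
\end{equation}
Fix $\eta$ so small that, for large $n$, this excludes $B=(|z|+1)/10$ in the disk
$|z|^2\le C\eta n$. The function $B$ is continuous and $B(0)=0$ by symmetry, so
$B<(|z|+1)/10$ in the whole disk. For $c\eta n\le|z|^2\le C\eta n$ it follows
that $|\psi_y|\ge|z|/4$ on the central block, except with probability
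$Cs^3e^{-c|z|^2}$. This proves Eq.~(\ref{good}).

(iii) We now prove phase coherence across the condensate:
\begin{equation}\label{phase}
\E[1-\cos(\theta_x-\theta_0)]\le C/n_x\qquad\text{if }n_x\ge\lambda^{-1/10}.
\end{equation}
The trap breaks translation invariance, so we use the method of Garban and
Spencer \cite{GS}, which builds on \cite{Abbe,BPP} and was used for diluted
lattices in \cite{DG}. We give the argument in full because we need the rate
$1/n_x$.

Let $x\ne0$, and call a block good if the event in Eq.~(\ref{good}) occurs. We
use the domination theorem of \cite{LSS}: if each block is bad with conditional
probability at most $p$ given all non-adjacent blocks, and $p$ is small, then the
good blocks dominate an independent field with bad-block probability
$q\le Cp^c$. Here $s\le1/\lambda\le n^{10}$, so $qs^2\le C/n$. Call an edge open
if both of its ends lie in good blocks. By Ginibre's inequalities it is enough to
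treat the $XY$ model with coupling $\beta=cn$ on open edges and zero elsewhere,
averaged over independent blocks.

We first construct random paths from $0$ to $x$. There is an integer process
with steps $\pm1$, starting at zero, whose conditional probability of taking any
prescribed value $k$ steps ahead is at most $Ck^{-3/4}$, whatever its past
\cite{BPP}. Let $U_j$ be a vector perpendicular to $x$ whose two coordinates are
independent copies of this process. With $\ell=\lceil|x|\rceil$, the points
$(j/\ell)x+\frac14U_{\min(j,\ell-j)}$, $0\le j\le\ell$, lie in the ball
$|y|\le|x|$. Round them to the lattice, join consecutive points by shortest
paths, and erase loops. For two independent such paths and $r\ge1$, let $X_r$ be
the number of sites of the first within distance $r$ of the second. Then
$X_r\le C\,\#\{j:|U_j-U_j'|\le Cr\}$. Given $U'$ and the past of $U$, the
expected number of such $j$ from the present on is at most
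$1+Cr^2\sum_kk^{-3/2}\le Cr^2$. Ordering the times gives
$\E X_r^l\le l!\,(Cr^2)^l$, and so
\begin{equation}\label{eit}
\E\exp(cX_r/r^2)\le2 .
\end{equation}

Now draw independent uniform angles $\vartheta_y$. On each open edge observe
$\Theta_{yy'}=\vartheta_y-\vartheta_{y'}+\xi_{yy'}$, where the noises are
independent with density $\propto e^{\beta\cos\xi}$. Note that
$\alpha:=\E\cos\xi\ge1-C/\beta$. Given the blocks and $\Theta$, the angles form
an $XY$ model with coupling $\beta$ and phase shifts $\Theta$. Let $M$ be the
conditional mean of $e^{i(\vartheta_0-\vartheta_x)}$. The inequality of Messager,
Miracle-Sole, and Pfister \cite{MMP,GS} states that phase shifts cannot increase
$\langle\cos(\vartheta_0-\vartheta_x)\rangle$. After a gauge rotation at $x$, it
bounds $|M|$ by the unshifted correlation. Let $Y$ be the average over our paths
of
\begin{equation}
\mathbf 1_{\{\text{path open}\}}\,(1-q)^{-\#\text{blocks visited}}\,
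\alpha^{-\#\text{edges}}\prod_{\text{edges}}e^{i\Theta_{yy'}} .
\end{equation}
The angles telescope along the path, so $\E\,YM^*=1$. In $\E|Y|^2$ only blocks
and edges shared by two paths give factors different from one. By H\"older's
inequality and Eq.~(\ref{eit}),
\begin{equation}
\E|Y|^2\le\E\exp(2qX_{2s}+CX_1/\beta)\le2^{C(qs^2+1/\beta)}\le1+C/n .
\end{equation}
The Schwarz inequality gives $\E|M|\ge\E|M|^2\ge1/\E|Y|^2$, which proves
Eq.~(\ref{phase}).

(iv) We can now describe a snapshot. At every site
\begin{equation}
|\psi_x-e^{i\theta_0}\phi_x|^2
\le2(r_x-\phi_x)^2+4n_x[1-\cos(\theta_x-\theta_0)],\qquad
(r_x-\phi_x)^2\le1+\frac{2D_x^2}{n_x+1}.
\end{equation}
The sum of $n_x$ over the sites with $n_x<\lambda^{-1/10}$ is at most
$C\lambda L^3$. Equations (\ref{two}) and (\ref{phase}) therefore give
\begin{equation}\label{inner}
\E\|\psi_I-e^{i\theta_0}\phi\|^2\le C\delta L^3 .
\end{equation}
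To fix the norm of $\psi_I$ with the same accuracy, use Eq.~(\ref{ibp}) with
$f_x=n_x/(n_x+1)^{3/2}$. Since $vf=0$ and $\|\nabla f\|^2=O_\lambda(L)$, we get
$\E|\sum f_xD_x\psi_x|=o(L^3)$. Also
$|e^{i\theta_0}-f_x\psi_x|\le(2+|\psi_x-e^{i\theta_0}\phi_x|)/\sqrt{n_x+1}$. The
Schwarz inequality with Eqs.~(\ref{two}) and (\ref{inner}) then yields
$\E|\sum_ID_x|\le C\delta L^3$.

Split the field into three mutually orthogonal parts,
\begin{equation}\label{split}
\psi=a\hat\phi+\chi+\psi_O,\qquad a=\langle\hat\phi,\psi\rangle .
\end{equation}
We have $\|\chi\|\le\|\psi_I-e^{i\theta_0}\phi\|$ and
$|a|^2+\|\chi\|^2=\|\phi\|^2+\sum_ID_x$. Hence
\begin{equation}\label{achi}
\E\|\chi\|^2+\E\bigl||a|^2-wL^3\bigr|\le C\delta L^3 .
\end{equation}
Furthermore, $i\dot a=\langle\hat\phi,(-\Delta+\lambda D)\psi\rangle$. Let
$w\ge\delta$. The Laplacian term has mean modulus $O_\lambda(L)$, because
$\|\nabla\phi\|^2=O_\lambda(L^2)$. The other term is at most
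$\lambda\phi_0\|D_I\|\|\psi_I\|/\|\phi\|$. Here
$\lambda\phi_0\le C\lambda^{7/10}$, and both $\E\|D_I\|^2$ and
$\E\|\psi_I\|^2$ are at most $CwL^3$. Thus
\begin{equation}\label{adot}
\E|\dot a|\le C\delta\sqrt{wL^3}\qquad\text{if }w\ge\delta .
\end{equation}

The outer field is nearly Gaussian. Recall that if a potential $S_1$ has Hessian
at least $\sigma>0$, the measures $\propto e^{-S_1}$ and $\propto e^{-S_2}$ can
be coupled with mean square distance at most
$\sigma^{-2}\E_{S_2}|\nabla(S_1-S_2)|^2$ \cite{OV}. Condition on $\psi_I$, and
take $S_1=S$, $S_2=\langle\psi_O,h_O\psi_O\rangle$ and $\sigma=2\lambda^{2/5}$.
The difference of the gradients is $2\Phi$, where
$\Phi_x=\lambda|\psi_x|^2\psi_x-\sum_{y\in I,\,y\sim x}\psi_y$ for $x\in O$. We
obtain a centered complex Gaussian field $Z$ of covariance $h_O^{-1}$ with
\begin{equation}\label{outer}
\E\|\psi_O-Z\|^2\le C\lambda^{2-4/5}L^3+O_\lambda(L^2)\le C\delta^2L^3 .
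\end{equation}

(v) We turn to the dynamics, first for $\tau\le\tau_0:=1/\delta$. For a path
$f(t)$ let $\Gr_\tau[f]$ be the operator on $L^2([0,\tau],dt/\tau)$ with kernel
$\langle f(t),f(t')\rangle$. As in the method of snapshots \cite{Sirovich}, it
has the same nonzero eigenvalues as $\overline{|f\rangle\langle f|}$. The two
operators are $\mathsf A^*\mathsf A$ and $\mathsf A\mathsf A^*$ for the map
$\mathsf A:g\mapsto\overline{gf}$, and $\|\mathsf A\|^2\le\overline{\|f\|^2}$.
The advantage of $\Gr_\tau$ is that the splitting (\ref{split}) produces no
cross terms:
\begin{equation}\label{gram}
\Gr_\tau[\psi]=\Gr_\tau[a\hat\phi]+\Gr_\tau[\chi]+\Gr_\tau[\psi_O].
\end{equation}

Let $G^O$ be the part of the integral (\ref{G}) with
$v=\kappa u^2-\mu>\lambda^{2/5}$, and $K^O_\tau$ the corresponding operator.
Since $1/\epsilon_k$ is integrable, $|G-G^O|\le C\delta$ and
$\|K_\tau-K_\tau^O\|\le C\delta$. Write
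$e^{-iEt}/E=\int_0^\infty e^{-(s+it)E}ds$. With $z=s+it$, the $k$ integral gives
$[e^{-2z}I_0(2z)]^3$, where $I_0$ is the Bessel function. Its modulus is at most
$C(1+|z|)^{-3/2}$. The remaining integral is bounded by $\int d^3u/v\le C$.
Therefore
\begin{equation}\label{disp}
|G^O(t)|\le C(1+|t|)^{-3/2},\qquad\|K^O_\tau\|\le C/(1+\tau).
\end{equation}

Let $Z(t)=e^{-ih_Ot}Z$. The mean of $\langle Z,Z(t)\rangle$ is
${\rm Tr}\,h_O^{-1}e^{-ih_Ot}=L^3G^O(t)+o(L^3)$. For a polynomial in $h_O$ this
phase-space formula holds because $V$ varies by $O(1/L)$ between neighbors. It
extends by uniform approximation, since $\lambda^{2/5}\le h_O\le C$. The variance
is ${\rm Tr}\,h_O^{-2}=O_\lambda(L^3)$, and the time derivative is at most
$C\|Z\|^2$. A finite net of times then shows that
\begin{equation}
\Xi:=\sup_{|t|\le\tau_0}|\langle Z,Z(t)\rangle-L^3G^O(t)|
\qquad\text{satisfies}\qquad\E\,\Xi=o(L^3).
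\end{equation}
The true field obeys $i\dot\psi_O=h_O\psi_O+\Phi$. By Eq.~(\ref{two}) and
stationarity, $\E\|\Phi(t)\|^2\le C\lambda^2L^3$. For $t\le\tau\le\tau_0$,
Duhamel's formula gives
\begin{equation}
\|\psi_O(t)-Z(t)\|\le\sqrt{1+\tau}\;\varrho,\qquad
\varrho=\|\psi_O(0)-Z\|+\Bigl(\int_0^{\tau_0}\|\Phi\|^2dt\Bigr)^{1/2}.
\end{equation}
Here $\E\varrho^2\le C\delta^2L^3$, by Eq.~(\ref{outer}) and
$\lambda^2\tau_0\le\delta^2$. The map $\mathsf A$ of the path $Z(t)$ has squared
norm at most $CL^3/(1+\tau)+\Xi$, and that of $\psi_O(t)$ differs from it by at
most $\sqrt{1+\tau}\,\varrho$. The powers of $1+\tau$ cancel in the cross term,
and we find
\begin{equation}\label{short}
\mathcal E:=\sup_{\tau\le\tau_0}\|\Gr_\tau[\psi_O]-L^3K_\tau^O\|
\le C\bigl(\Xi+L^{3/2}\varrho+\tau_0\varrho^2\bigr),\qquad
\E\,\mathcal E\le C\delta L^3 .
\end{equation}

(vi) For $\tau>\tau_0$ we do not need to follow the motion. The norm of a sum of
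matrices is at most the sum of their norms, so dephasing achieved within short
windows cannot be undone by joining them. Regard
$H=\|\Gr_{\tau_0}[\psi_O]\|$ as a function of the initial field. By
Eqs.~(\ref{disp}) and (\ref{short}), $\E H\le C\delta L^3$. Covering $[0,\tau]$
by $l=\lceil\tau/\tau_0\rceil$ windows, we get
\begin{equation}\label{sub}
\|\Gr_\tau[\psi_O]\|=\Bigl\|\overline{|\psi_O\rangle\langle\psi_O|}\Bigr\|
\le\frac2l\sum_{i=0}^{l-1}H\bigl(\psi(i\tau_0)\bigr).
\end{equation}
We now use the maximal inequality \cite{Krengel}, which holds for every
measure-preserving map or flow, ergodic or not. It states that the supremum of
all time averages of a function $f\ge0$ exceeds $s$ with probability at most
$\E f/s$. Apply it to Eqs.~(\ref{achi}), (\ref{adot}) and (\ref{sub}), and apply
Markov's inequality to $\mathcal E$. Recall that $\|K^O_\tau\|\le C\delta$ for
$\tau>\tau_0$. For a suitable $C_1\ge1$, with probability at least $1-1/R$ and
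for all finite $\tau$,
\begin{equation}\label{event}
\|\Gr_\tau[\psi_O]-L^3K^O_\tau\|+\|\Gr_\tau[\chi]\|
+\bigl|\overline{|a|^2}-wL^3\bigr|\le C_1R\delta L^3,\qquad
\overline{|\dot a|}\le C_1R\delta\sqrt{wL^3}\quad\text{if }w\ge\delta .
\end{equation}

It remains to replace $\Gr_\tau[a\hat\phi]$ in Eq.~(\ref{gram}) by $wL^3\Pi$.
This operator is $\overline{|a|^2}$ times the projection on the function
$a^*(t)$. If $w\le2C_1R\delta$, both operators have norm $O(R\delta L^3)$ and the
replacement is harmless. Otherwise $\overline{|a|^2}\ge wL^3/2$, while
$|a(t)-a(0)|\le\tau\overline{|\dot a|}$. The angle between $a^*$ and the
constants is then at most $CR\delta\tau$. So a unitary $\mathcal U$ with
$\|\mathcal U-1\|\le CR\delta\tau$ transforms the projection into $\Pi$. By
Eq.~(\ref{disp}),
\begin{equation}
\|\mathcal UK^O_\tau\mathcal U^*-K^O_\tau\|
\le CR\delta\,\frac{\tau}{1+\tau}\le CR\delta .
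\end{equation}
In both cases $\Gr_\tau[\psi]$ is unitarily equivalent to an operator within
$CR\delta L^3$ of $L^3(w\Pi+K_\tau)$. Weyl's inequality proves
Eq.~(\ref{main}), and the case $\tau=\infty$ follows by taking the limit.
Together with Eq.~(\ref{disp}) this bounds the first two terms of
Eq.~(\ref{vec}). For the third, let $P_\perp=1-|\hat\phi\rangle\langle\hat\phi|$
and note that
\begin{equation}
N_0\|P_\perp u_\tau\|^2\le\|P_\perp\rho_\tau P_\perp\|
=\|\Gr_\tau[\chi]+\Gr_\tau[\psi_O]\|\le C(R\delta+1/\tau)L^3 .
\end{equation}
Finally, $\gamma=\E\rho_{\tau_0}$ gives
$\|P_\perp\gamma P_\perp\|\le\E\|\chi\|^2+\E H\le C\delta L^3$. Since $\gamma$ is
positive, $\E|a|^2\le\|\gamma\|\le\E|a|^2+\|P_\perp\gamma P_\perp\|$. With
Eq.~(\ref{achi}) this completes the proof of the theorem.

Let us use the theorem to calculate the systematic error of a finite exposure.
Take $\mu=\nu\lambda^{2/5}$, so that $w$ is a positive constant, and
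$\tau\ge1$. Let $g(E)$ be the density of states of $\epsilon_k+\kappa u^2$ for
the measure in Eq.~(\ref{G}). At small energies
$g(E)=E^2/(16\kappa^{3/2})+O(E^3)$. The region $\kappa u^2\le2\mu$ contributes
only $O(\delta)$ to the integrals, so
\begin{equation}
k_\tau:=\langle1,K_\tau1\rangle
=\int_\mu^\infty\frac{g(E+\mu)}{E}\,\frac{4\sin^2(E\tau/2)}{E^2\tau^2}\,dE+O(\delta)
=\frac{\ln\tau}{8\kappa^{3/2}\tau^2}+O(\tau^{-2}+\delta).
\end{equation}
In the last step we used $g(E+\mu)/E=E/(16\kappa^{3/2})+O(\mu+E^2)$ for small
$E\ge\mu$, and $\mu^2+\mu/\tau=O(\delta+\tau^{-2})$. If $\|K_\tau\|<w$, the
variational principle and the secular equation
$1=w\langle1,(e_0-K_\tau)^{-1}1\rangle$ give
$k_\tau\le e_0-w\le k_\tau w/(w-\|K_\tau\|)$. This applies for all large $\tau$,
and for bounded $\tau$ the following estimate is trivial. On the event of the
theorem,
\begin{equation}\label{bias}
\frac{N_0(\tau)}{L^3}=w+\frac{\ln\tau}{8\kappa^{3/2}\tau^2}+O(\tau^{-2}+R\delta).
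\end{equation}
For $1\ll\tau\ll(R\delta)^{-1/2}$ the procedure therefore overcounts the
condensed atoms, to leading order, by
\begin{equation}\label{phys}
\frac{k_BT}{\hbar\omega}\;\frac{\ln(J\Delta t/\hbar)}{(\omega\Delta t)^2}.
\end{equation}
The grid enters only through the logarithm, and the interaction does not enter
at all.

The occupations of the thermal modes, which were used in \cite{GGR} to select
the grid, converge far more slowly. (For a finite number of samples a related
rank bound was noted in \cite{BD}.) Equation (\ref{ibp}) and the Schwarz
inequality give $\gamma\ge c$. The eigenvalues of $\gamma$ with index $j\ge L^3$
thus add up to at least $cL^3$. On the other hand, divide $[0,\tau]$ into $L^3$
equal intervals and project out the mean values of $\psi(t)$ on them. By
Wirtinger's inequality,
\begin{equation}
\sum_{j\ge L^3}N_j(\tau)\le\Bigl(\frac{\tau}{\pi L^3}\Bigr)^2\,
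\overline{\|\dot\psi\|^2}\le\frac{CR\tau^2}{L^3}.
\end{equation}
The last bound holds for all $\tau$ with probability at least $1-1/R$, by
Eq.~(\ref{ibp}) and the maximal inequality. So these modes cannot acquire their
equilibrium population before $\tau$ is of order $L^3$, which is of order $L^2$
trap periods.

We come finally to the temperature, which the fits of \cite{GGR} gave only in
order of magnitude. Keep $\mu=\nu\lambda^{2/5}$. The limit $\tau\to0$ of
Eq.~(\ref{main}) is $\|\psi\|^2/L^3=w+G(0)+O(R\delta)$. Let $A_p$ be the
integral of $(\epsilon_k+\kappa u^2)^{-p}$ with the measure in Eq.~(\ref{G}).
Then $G(0)=A_1+A_2\mu+O(\delta)$, because the region $\kappa u^2\le2\mu$
contributes $O(\mu^{3/2})$ and outside it the second-order remainder is
$O(\mu^2|\ln\mu|)$. Let $\mathcal N=(k_BT/J)\|\psi\|^2$ and
$\mathcal N_0=(k_BT/J)N_0(\tau)$ be the total and condensed atom numbers. Let
$k_BT_c=J\mathcal N/(A_1L^3)$ define the ideal-gas critical temperature on the
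same grid. For every $\tau\ge\lambda^{-1/3}$, Eq.~(\ref{bias}) gives
\begin{equation}\label{frac}
\frac{\mathcal N_0}{\mathcal N}
=1-\frac{T}{T_c}\Bigl[1+\frac{A_2}{A_1}\mu+O(R\lambda^{3/5})\Bigr],\qquad
\mathcal N_0=\frac{d\,L^3\mu^{5/2}}{15\,a_s\kappa^{3/2}}
\bigl[1+O(R\lambda^{3/5})\bigr].
\end{equation}
The term proportional to $\mu\sim\lambda^{2/5}$ is the classical-field
counterpart of the known mean-field reduction of the condensate \cite{RMP}. Here
it is proved for a single trajectory, with an error of higher order. The two
relations also determine $\mu$ and $T$ from $\mathcal N$ and $\mathcal N_0$,
with relative error $O(R\lambda^{3/5})$.

In summary, time averaging of one equilibrium trajectory recovers the condensate
of a weakly interacting trapped classical field, and ergodicity is not needed for
this. Linear dephasing of the thermal cloud separates the two components, and
stationarity extends the separation to all later exposures. The result has
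limits. We have assumed equilibrium initial data and have not proved relaxation
to them. The constants $\lambda_0$, $C$ and $L_0$ have not been evaluated. Steps
(ii) and (iii) use the sign of the finite-difference hopping, so spectral and
projected cutoffs need another proof of the snapshot estimates. Supplying it
would be the natural next step.

\end{document}
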